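\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\KMW}{{\mathbf K}^{MW}_r}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\bpi}{\boldsymbol{\pi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Comparing Euler classes at the generic point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
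We give a short proof of the theorem of Asok and Fasel that Morel's obstruction-theoretic Euler class of an oriented vector bundle is a unit multiple of its Chow-Witt Euler class. Both classes lift to cohomology with support in the zero section, and such a lift is determined by its value at the generic point, where the bundle is trivial.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $k$ be a perfect field in which $2$ is invertible, and let $\xi:\E\to X$ be a vector bundle of rank $r\geq 1$ over a smooth $k$-scheme, with zero section $s_0$. Assume that $\xi$ is {\em oriented}, that is, equipped with a trivialization of $\det\xi$. Two Euler classes are attached to $\xi$ in the group
\[
H^r_{\mathrm{Nis}}(X,\KMW)\cong\widetilde{CH}^r(X).
\]
The first, due to Barge and Morel \cite{BM} and to Fasel \cite[Chapitre 13]{Fas08}, is
\[
e_{cw}(\xi):=(\xi^*)^{-1}(s_0)_*\langle 1\rangle .
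\]
The second, $e_{ob}(\xi)$, is Morel's primary obstruction to the existence of a nowhere vanishing section \cite[Remark 8.15]{Mor12}. It is the pullback to $X$ of the first non-trivial $k$-invariant in the $\aone$-Moore-Postnikov tower of the map of infinite Grassmannians $Gr_{r-1}\to Gr_r$. The purpose of this note is to give a short proof of the following result of Asok and Fasel \cite[Theorem 1]{AF16}.

\begin{thmintro}[See Theorem \ref{thm:comparison}]
\label{thmintro}
For each $r$ there is a unit $u\in GW(k)^{\times}$ such that
\[
e_{ob}(\xi)=u\,e_{cw}(\xi)
\]
for every oriented vector bundle $\xi$ of rank $r$ over a smooth $k$-scheme.
\end{thmintro}

Here is the argument, for $X$ connected. The class $e_{cw}(\xi)$ comes from the Thom class $t_\xi\in H^r_X(\E,\KMW)$. The class $e_{ob}(\xi)$ comes from an element $\tau_\xi$ of the same group, because a $k$-invariant is given together with a null-homotopy on the total space of the fibration. The Gersten complex embeds this group in $GW(k(X))$. To compare $\tau_\xi$ with $t_\xi$ we may therefore shrink $X$ until $\xi$ is pulled back from $\Spec k$. Over $\Spec k$, both classes generate a free $GW(k)$-module of rank one.

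The idea of comparing the two classes through Thom classes, and of finding $u$ as the ratio of two generators on a fiber, is taken from \cite{AF16}. The proof there takes place on the universal bundle. It constructs Chow-Witt groups of classifying spaces, compares Chow-Witt and sheaf-theoretic pullbacks along arbitrary morphisms, and proves a base change theorem. It also proves an $\aone$-Blakers-Massey theorem, which is combined with the $\aone$-Freudenthal theorem to extend the fundamental class of the fiber over the universal Thom space. None of these steps occurs below. Chow-Witt cycles are pulled back only along smooth morphisms, and no class has to be extended from a fiber. Our substantial inputs are the results of Morel that are needed to state the theorem.

We know of no other proof of Theorem \ref{thmintro}. In particular, Bachmann and Wickelgren \cite{BW}, who compare many Euler classes, refer to \cite{AF16} for the obstruction class. Both ingredients of our argument have precedents. That a $k$-invariant is the image of a relative class is classical; see \cite[VI.5]{GJ}. That Thom classes are determined locally is familiar from topology \cite[\S\S 9--10]{MS}, and Ananyevskiy uses this principle in motivic homotopy theory to prove uniqueness of orientations \cite[Lemma 5.1]{Ana}.

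The proof applies to non-oriented bundles as well (Theorem \ref{thm:twisted}). We claim no priority for that statement: it is predicted in \cite{AF16}, and Levine takes up the twisted obstruction class, building on \cite{AF16}, in the preprint \cite{Lev17}.

\subsubsection*{Overview of contents}
Section \ref{s:thom} describes cohomology with support in the zero section. Section \ref{s:obstruction} lifts the obstruction class to that group and proves the theorem.

\subsubsection*{Notation and preliminaries}
We assume $r\geq 2$, except at the start of Subsection \ref{ss:proof}, where line bundles are treated. Cohomology is Nisnevich cohomology, with coefficients in $\KMW$ unless others are displayed. The sheaf $\KMW$ is strictly $\aone$-invariant \cite{Mor12}; equivalently, the Eilenberg-Mac Lane spaces $K(\KMW,i)$ are $\aone$-local. An endomorphism $\phi$ of this sheaf of abelian groups induces maps $\phi_*$ on cohomology, which commute with connecting homomorphisms. The action of $GW(k)=K^{MW}_0(k)$ is a special case.

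A {\em space} is a simplicial presheaf on smooth $k$-schemes, considered in the Nisnevich local homotopy theory \cite{MV}. A commutative square of spaces includes the datum of a homotopy, and $\Y_{hG}$ denotes homotopy orbits. For a subspace $\Y'\subset\Y$, let $H^i(\Y,\Y')$ be the group of pointed homotopy classes of maps from the mapping cone of the inclusion to $K(\KMW,i)$. A class is thus represented by a map $\Y\to K(\KMW,i)$ together with a null-homotopy of its restriction to $\Y'$. In the exact sequence
\[
H^{i-1}(\Y)\longrightarrow H^{i-1}(\Y')\stackrel{\partial}{\longrightarrow}H^i(\Y,\Y')\stackrel{\ext}{\longrightarrow}H^i(\Y),
\]
the map $\ext$ forgets the null-homotopy, and $\partial$ sends $c:\Y'\to\Omega K(\KMW,i)$ to the constant map equipped with the null-homotopy $c$. For a closed subset $Z$ of a smooth scheme $Y$, the group $H^i(Y,Y\setminus Z)$ is the cohomology with supports $H^i_Z(Y)$.

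A {\em bundle map} $f:\xi'\to\xi$ over $X'\to X$ is a morphism $\E'\to\E$ identifying $\xi'$ with the pullback of $\xi$ as an oriented bundle. We write $\xi_0:\A^r\to\Spec k$ for the trivial bundle with its standard orientation.

\section{Chow-Witt groups and Thom classes}
\label{s:thom}
Subsection \ref{ss:gersten} states what we need about the Gersten complex. In Subsection \ref{ss:generic} we read off that a class supported on the zero section is determined at the generic point.

\subsection{The Gersten complex}
\label{ss:gersten}
For a line $\Lambda$ over a field $F$, put $K^{MW}_j(F;\Lambda)=K^{MW}_j(F)\otimes_{\Z[F^\times]}\Z[\Lambda\setminus 0]$. A basis of $\Lambda$ identifies $K^{MW}_0(F;\Lambda)$ with $GW(F)$. For a point $y$ of a smooth scheme $Y$, put $N_y=(\mathfrak m_y/\mathfrak m_y^2)^\vee$. The Gersten (or Rost-Schmid) complex of $\KMW$ is a complex of $GW(k)$-modules with terms
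\[
C^i(Y)=\bigoplus_{y\in Y^{(i)}}K^{MW}_{r-i}(\kappa(y);\det N_y).
\]
It has the following two properties; see \cite[Corollaries 5.43 and 5.44]{Mor12} and \cite[\S 2, Lemmas 2.1 and 2.2]{BY}.
\begin{itemize}
\item[(G1)] For $Z\subset Y$ closed, the summands with $y\in Z$ form a subcomplex $C^*_Z(Y)$, which computes the $GW(k)$-modules $H^*_Z(Y)$.
\item[(G2)] Pullback along a smooth morphism $f:Y'\to Y$ is computed termwise: if $y'$ is a generic point of $f^{-1}(y)$, one extends scalars from $\kappa(y)$ to $\kappa(y')$ and uses the canonical isomorphism $N_{y'}\cong N_y\otimes\kappa(y')$.
\end{itemize}
The identification of groups in the introduction is $H^r(Y)\cong H^r(C^*(Y))\cong\widetilde{CH}^r(Y)$ \cite[Theorem 5.47]{Mor12}.

\subsection{Classes supported on the zero section}
\label{ss:generic}

\begin{lem}
\label{lem:generic}
For each oriented rank $r$ bundle $\xi:\E\to X$ over a connected smooth scheme, there is an injective $GW(k)$-linear map
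\[
\rho_\xi:H^r_X(\E)\longrightarrow GW(k(X))
\]
with the following properties.
\begin{itemize}
\item[i)] If $f:\xi'\to\xi$ is a bundle map over a smooth morphism $X'\to X$, with $X'$ connected, then $\rho_{\xi'}(f^*\alpha)$ is the image of $\rho_\xi(\alpha)$ in $GW(k(X'))$.
\item[ii)] There is a class $t_\xi$, the Thom class, with $\rho_\xi(t_\xi)=1$ and $\ext(t_\xi)=\xi^*e_{cw}(\xi)$.
\end{itemize}
\end{lem}

\begin{proof}
The zero section is irreducible of codimension $r$ in $\E$. Hence $C^i_X(\E)=0$ for $i<r$, and $C^r_X(\E)$ has a single summand, indexed by the generic point $\eta$ of the zero section. The space $N_\eta$ is the generic fiber of $\xi$, so the orientation gives a basis of $\det N_\eta$ and identifies $C^r_X(\E)$ with $GW(k(X))$. There are no coboundaries in degree $r$, so by (G1) the group $H^r_X(\E)$ is the submodule of cocycles in $GW(k(X))$. Let $\rho_\xi$ be the inclusion.

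Assertion (i) is (G2) for the smooth morphism $\E'\to\E$. Assertion (ii) restates the definition of $e_{cw}(\xi)$: the push-forward $(s_0)_*\langle 1\rangle$ is the class of the cocycle $\langle 1\rangle$ placed in the summand indexed by $\eta$ (see \cite[Remarque 10.4.8]{Fas08}).
\end{proof}

\section{Obstruction classes with supports and the comparison}
\label{s:obstruction}
Subsection \ref{ss:kinvariant} recalls the definition of the obstruction class, and Subsection \ref{ss:supports} lifts it to a class with supports. Theorem \ref{thmintro} is proved in Subsection \ref{ss:proof}, and Subsection \ref{ss:twisted} removes the orientation.

\subsection{The first $k$-invariant}
\label{ss:kinvariant}
Put $S=\A^r\setminus 0$, pointed by $(0,\dots,0,1)$. Up to $\aone$-weak equivalence, $Gr_{r-1}\to Gr_r$ is the map $BGL_{r-1}\to BGL_r$ \cite[\S 4, Proposition 3.7]{MV}. We may replace it in turn by the projection $S_{hGL_r}\to BGL_r$. Indeed, $BGL_{r-1}\simeq(GL_r/GL_{r-1})_{hGL_r}$, and the last column defines an equivariant Zariski locally trivial bundle $GL_r/GL_{r-1}\to S$ whose fibers are affine spaces.

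Morel shows that the fiber $S$ of this projection is also its $\aone$-homotopy fiber \cite[\S 8.2]{Mor12}, and that $S$ is $\aone$-$(r-2)$-connected with $\bpi^{\aone}_{r-1}(S)\cong\KMW$ \cite[\S 6.3, Theorem 6.40]{Mor12}. The group $\bpi_1^{\aone}(BGL_r)$, which is $\gm$ via the determinant, acts on this sheaf. Put $K^{\gm}(\KMW,r)=K(\KMW,r)_{h\gm}$.

By definition of the $k$-invariant $o_r$ \cite[Appendix B]{Mor12}, the first non-trivial stage of the Moore-Postnikov tower is the pullback along $o_r$ of the zero section $B\gm\to K^{\gm}(\KMW,r)$. The map from $S_{hGL_r}$ to that stage thus amounts to a commutative square of pointed spaces over $B\gm$, shown on the left:
\begin{equation}
\label{eqn:squares}
\vcenter{\xymatrix{
S_{hGL_r}\ar[r]\ar[d] & B\gm\ar[d] & & S_{hSL_r}\ar[r]\ar[d]_-p & \ast\ar[d]\\
BGL_r\ar[r]^-{o_r} & K^{\gm}(\KMW,r) & & BSL_r\ar[r]^-{o} & K(\KMW,r).
}}
\end{equation}
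By definition of that stage, the induced map between the fibers of the vertical arrows,
\[
\iota:S\longrightarrow\Omega K(\KMW,r)\simeq K(\KMW,r-1),
\]
is an isomorphism on $\bpi_{r-1}^{\aone}$.

The right square is obtained from the left one by taking homotopy fibers over the base point of $B\gm$. This does not change the fibers of the vertical arrows or the map $\iota$ between them. An orientation of $\xi$ is a null-homotopy of $\det\xi:X\to B\gm$. It lifts the classifying map of $\xi$ to a map $c_\xi:X\to BSL_r$, and it identifies the pullback of $o_r$ with the untwisted class
\[
e_{ob}(\xi)=c_\xi^*(o)\in H^r(X).
\]
The right square says that {\em $o\circ p$ comes with a null-homotopy $h$ whose restriction to the fiber $S$, on which $o\circ p$ is constant, is $\iota$}.

We will use the usual universal property of the fundamental class $\iota\in H^{r-1}(S)$ in the following form.

\begin{lem}
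\label{lem:fundamental}
The map $\End(\KMW)\to H^r_{\{0\}}(\A^r)$ given by $\phi\mapsto\phi_*(\partial\iota)$ is bijective.
\end{lem}

\begin{proof}
For $i>0$ we have $H^i(\A^r)=H^i(\Spec k)=0$. As $r\geq2$, it follows that $\partial:H^{r-1}(S)\to H^r_{\{0\}}(\A^r)$ is bijective, and that $H^{r-1}(S)$ is the set of pointed homotopy classes of maps $S\to K(\KMW,r-1)$. The target of these maps is $\aone$-local and $(r-1)$-truncated, while $\iota$ is the $(r-1)$-truncation of the $\aone$-localization of $S$. Every such map therefore factors through $\iota$, uniquely up to homotopy. Finally, the pointed homotopy classes of self-maps of $K(\KMW,r-1)$ are the endomorphisms of $\KMW$.
\end{proof}

\subsection{The obstruction class is supported on the zero section}
\label{ss:supports}

\begin{lem}
\label{lem:lift}
To each oriented rank $r$ bundle $\xi:\E\to X$ over a smooth scheme one can attach a class $\tau_\xi\in H^r_X(\E)$ so that
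\begin{itemize}
\item[i)] $f^*\tau_\xi=\tau_{\xi'}$ for every bundle map $f:\xi'\to\xi$;
\item[ii)] $\ext(\tau_\xi)=\xi^*e_{ob}(\xi)$;
\item[iii)] $\tau_{\xi_0}=\partial\iota$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\V=(\A^r)_{hSL_r}$ and $\V^\circ=S_{hSL_r}$. The projection $\gamma:\V\to BSL_r$ restricts to $p$ on $\V^\circ$, so the map $o\circ\gamma$ and the null-homotopy $h$ define a class $\tau\in H^r(\V,\V^\circ)$.

The space $\V$ is the nerve of the stack of oriented rank $r$ bundles with a section, and $\V^\circ$ corresponds to the full substack where the section vanishes nowhere. Let $\E^\circ\subset\E$ be the complement of the zero section. The bundle $\xi^*\E$ with its tautological section defines a map of pairs
\[
\tilde c_\xi:(\E,\E^\circ)\longrightarrow(\V,\V^\circ),\qquad\text{with }\gamma\circ\tilde c_\xi\simeq c_\xi\circ\xi .
\]
Set $\tau_\xi=\tilde c_\xi^{\,*}\tau$.

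A bundle map $f$ gives an isomorphism between the bundles with section classified by $\tilde c_{\xi'}$ and by $\tilde c_\xi\circ f$. This is a homotopy between the two maps, and it is a homotopy of pairs because the substack is full. This proves (i). Forgetting the null-homotopy in $\tau_\xi$ leaves $o\circ c_\xi\circ\xi$, which proves (ii). Finally, $\tilde c_{\xi_0}$ is the inclusion of the fiber $(\A^r,S)$ over the base point of $BSL_r$. On this fiber $o\circ\gamma$ is constant and $h$ restricts to $\iota$, which proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thmintro}}
\label{ss:proof}
An oriented line bundle is trivial. It has a nowhere vanishing section, so its obstruction class is zero. Its Chow-Witt Euler class is zero too, since the cocycle defining $(s_0)_*\langle1\rangle$ is the coboundary of the symbol $[x]$, where $x$ is the fiber coordinate. For $r=1$ we may thus take $u=1$. The remaining ranks are covered by the next statement.

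\begin{thm}
\label{thm:comparison}
Let $r\geq2$ and put $u=\rho_{\xi_0}(\partial\iota)\in GW(k)$. Then $u$ is a unit, and $e_{ob}(\xi)=u\,e_{cw}(\xi)$ for every oriented rank $r$ bundle $\xi:\E\to X$ over a smooth $k$-scheme.
\end{thm}

\begin{proof}
Since $u$ does not depend on $X$, we may assume $X$ connected. Choose a non-empty open $U\subset X$ over which $\xi$ has a basis, and rescale one basis vector so that the basis is compatible with the orientation. We obtain bundle maps
\[
\xi\longleftarrow\xi|_U\longrightarrow\xi_0
\]
over the smooth morphisms $X\leftarrow U\to\Spec k$. By Lemma \ref{lem:lift}(i), both $\tau_\xi$ and $\tau_{\xi_0}=\partial\iota$ pull back to $\tau_{\xi|_U}$. Lemma \ref{lem:generic} then gives, in $GW(k(X))=GW(k(U))$,
\[
\rho_\xi(\tau_\xi)=\rho_{\xi|_U}(\tau_{\xi|_U})=u\cdot 1=\rho_\xi(u\,t_\xi).
\]
As $\rho_\xi$ is injective, $\tau_\xi=u\,t_\xi$. Applying $\ext$ yields $\xi^*e_{ob}(\xi)=\xi^*(u\,e_{cw}(\xi))$, and $\xi^*$ is an isomorphism.

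It remains to see that $u$ is a unit. Write $t=t_{\xi_0}$, so that $\partial\iota=ut$. By Lemma \ref{lem:fundamental} there is an endomorphism $\phi$ of $\KMW$ with $\phi_*(\partial\iota)=t$. Then $(u\circ\phi)_*(\partial\iota)=ut=\partial\iota$, so $u\circ\phi=\mathrm{id}$ by the same lemma. Hence $u\cdot\phi_*(t)=t$, and applying $\rho_{\xi_0}$ gives $u\cdot\rho_{\xi_0}(\phi_*t)=1$ in $GW(k)$.
\end{proof}

\begin{rem}
The unit depends on the isomorphism $\bpi^{\aone}_{r-1}(S)\cong\KMW$ and on sign conventions, and we do not evaluate it for any particular choice. Composing that isomorphism with $u^{-1}$ makes the two Euler classes equal for all oriented bundles of rank $r$ at once.
\end{rem}

\subsection{Bundles without an orientation}
\label{ss:twisted}
For an arbitrary bundle, two further facts are needed to place both Euler classes in $H^r(X,\KMW(\det\xi^\vee))$. Neither was used above. First, in the action of Subsection \ref{ss:kinvariant}, a section $a$ of $\gm$ acts by $\langle a\rangle$ \cite[\S 6.2]{AF15}. Second, for a line bundle $\mathcal L$, properties (G1) and (G2) hold for the twisted sheaf $\KMW(\mathcal L)$, with $\det N_y\otimes\mathcal L_y$ in place of $\det N_y$; see \cite[Remarks 5.13 and 5.14]{Mor12} and \cite[\S 2]{Fas20}.

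\begin{thm}
\label{thm:twisted}
For each $r\geq2$ there is a unit $u\in GW(k)^\times$ such that $e_{ob}(\xi)=u\,e_{cw}(\xi)$ in $H^r(X,\KMW(\det\xi^\vee))$ for every rank $r$ bundle $\xi$ over a smooth $k$-scheme $X$.
\end{thm}

\begin{proof}
Use the coefficients $\KMW(\xi^*\det\xi^\vee)$ on $\E$, and drop orientations from the definition of a bundle map. The line $\det N_\eta\otimes(\det\xi^\vee)_\eta$ is canonically trivial, so the proof of Lemma \ref{lem:generic} applies without an orientation.

A twisted relative class on a pair $(\Y,\Y')$ over $B\gm$ is represented by a map $\Y\to K^{\gm}(\KMW,r)$ over $B\gm$, together with a homotopy over $B\gm$ from its restriction to $\Y'$ to the zero section. The left square of \eqref{eqn:squares} provides such a datum on $((\A^r)_{hGL_r},S_{hGL_r})$. The proof of Lemma \ref{lem:lift} therefore applies with $GL_r$ in place of $SL_r$.

For $\xi_0$ the twist is trivial, so Lemma \ref{lem:fundamental} is unchanged. The proof of Theorem \ref{thm:comparison}, which uses only these three lemmas and the bijectivity of $\xi^*$, now gives the result.
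\end{proof}

\end{document}
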